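# Single-atom loading above 99% on a photonic integrated circuit by photon-triggered selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atom-photon interfaces on a photonic integrated circuit (PIC) need exactly one atom in each near-surface trap. A recent conveyor-belt experiment on a microring obtained one atom in 82% of its triggered loads and two atoms in 18%. Here, we show theoretically how to remove the excess atoms without counting them or relying on collisions. A pulse makes each atom bright or dark at random, and one photon detected at a nulled output triggers the removal of the dark atoms. Under ideal control, any initial number $n_0\ge1$ is reduced to one with error at most $(n_0-1)e^{-\lambda T/2}$, where $T$ is the probe time and $\lambda$ is a lower bound on the click rate. For two independent emitters and any budget of clicks, we prove that no protocol based on global single-atom control and photon counting has less than half the error of ours. We then derive a closed-form bound that includes background light, atom loss and faulty pulses. With the reported microring parameters and stated tolerances for the added controls, it gives a heralded single-atom probability above 99.3% at cooperativity $C\approx1$. With repeated loading, the unconditional probability exceeds 99.2%.

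## I. Introduction

A trapped atom can give a photonic circuit a nonlinearity at the level of one photon, provided that the atom is alone. A vacancy disables the node, and a second atom changes its optical response. Both errors are hard to exclude near a surface. The coupling there varies exponentially with height, so a weak signal need not mean fewer atoms. Probing also heats the atoms, lowers their coupling and eventually expels them [1].

Two recent experiments have trapped single atoms on microrings with $C\gtrsim1$. Margalit *et al.* capture an atom through one scattering event, with probability up to 32% per pulse [2]. Zhou *et al.* deliver cesium atoms with an optical conveyor belt and stop the belt when the transmission rises [3]. Their trigger fires in 69% of transports. It leaves one atom with probability $P_1=0.82(5)$ and two with probability $P_2=0.18(6)$. To our knowledge this is the best single-atom probability reported in the strong-coupling region of a PIC.

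More methods are available away from surfaces. Tailored light-assisted collisions reach about 96% in one tweezer [4,5], and imaging followed by rearrangement removes vacancies [6,7]. Rydberg blockade can keep one atom [8,9] or eject atoms one at a time [10]. The closest predecessor of our scheme is the fiber-cavity experiment of Gehr *et al.* [11]. They repeated a weak microwave pulse until the cavity signaled a transferred atom and then removed the remaining atoms. The probability of transferring more than one atom was 2.6%. With a single herald of this kind, the error falls only as the inverse of the number of pulses.

Here, we show that repeated heralds of one photon each make the error fall exponentially. The logic is that of leader election by coin tossing [12]. Our contributions are its implementation with trapped atoms, a matching bound on quantum protocols, and an error analysis for a lossy interface with $C\approx1$. For the device of Ref. [3], the analysis lowers the heralded error from 18% to at most 0.61%. The work is analytical. The numbers are evaluations of proven bounds under stated assumptions, and we report no experiment or simulation.

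## II. Selecting one atom with photon clicks on a photonic integrated circuit

We consider $n$ atoms in the stationary trap of Ref. [3]. The state $|B\rangle=|F=4,m_F=4\rangle$ is bright, meaning that it scatters the probe on a cycling transition. The state $|D\rangle=|F=3,m_F=3\rangle$ is detuned by 9.2 GHz and is dark. A microwave or Raman pulse connects the two.

The empty microring transmits about 8.5% of the probe. We cancel this coherent field after the chip with a local oscillator, as in a Kennedy receiver [13]. A click at the resulting dark port then shows that at least one bright atom is present. We write $\lambda$ for a lower bound on the click rate whenever this is so. The parameters of Ref. [3] give $\lambda\approx0.03\ \mu\mathrm{s}^{-1}$ (Methods).

One *round* starts with all atoms in $|D\rangle$ and has four steps.

1. **Toss.** A pulse transfers each atom to $|B\rangle$ with probability $p$.
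2. **Probe.** The probe is applied until the first click, for at most a time $w$.
3. **Remove.** If there was a click, a $\pi$ pulse exchanges $|B\rangle$ and $|D\rangle$, and resonant light pushes out the atoms now in $F=4$. Otherwise nothing is removed.
4. **Reset.** The remaining atoms are pumped to $|D\rangle$.

Atoms are removed only after a click has shown that some atom will stay. Under ideal control the trap therefore never empties.

Each click costs scattered photons and hence heating, so it is useful to limit the number of clicks to $m$. The resulting trade-off is described by

$$
V_m(T)=\left[\sum_{j=0}^{m}\frac{(\lambda T/2)^j}{j!}\right]^{-1},\qquad V_\infty(T)=e^{-\lambda T/2}. \tag{1}
$$

**Result 1.** *Suppose that there is no background or loss, that the pulses are perfect, and that $n_0\ge1$ atoms are loaded.*

*(a) Let the click rate be at least $\lambda$ whenever some atom is bright. It may otherwise depend arbitrarily on the number and positions of the atoms. After $K$ rounds with $p=1/2$,*

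$$
P(n\ne1)\le(n_0-1)\left(\frac{1+e^{-\lambda w}}{2}\right)^{K}. \tag{2}
$$

*For short windows and fixed $T=Kw$, the right side tends to $(n_0-1)e^{-\lambda T/2}$.*

*(b) Let each bright atom produce clicks independently at rate $\lambda$, and allow at most $m$ clicks. When $k$ clicks and probe time $s$ remain, toss with $p=V_k(s)/[2V_{k-1}(s)]$. In the limit of short windows,*

$$
P(n\neq1)\le(n_0-1)V_m(T), \tag{3}
$$

*with equality for $n_0=2$.*

Part (a) allows collective coupling and requires no ability to tell one atom from two. Part (b) shows the value of each additional herald. To leave a pair intact with probability $10^{-3}$, one click needs $\lambda T=1998$. Three clicks need $\lambda T\approx34$, and unlimited clicks need $\lambda T\approx14$.

One might hope to do better with coherent pulse sequences, additional storage levels or a statistical estimate of $n$. We therefore consider a general class of protocols on two atoms that start in the same state $\varrho\otimes\varrho$. During probing, each atom produces clicks through the jump operator $\sqrt\lambda\,|B\rangle\langle B|$, and the detector does not reveal which atom emitted. Between probing intervals the controller may apply any single-atom quantum channel, acting identically and independently on both atoms. This includes coherent pulses, optical pumping, undetected scattering and removal. The choice and timing of the channels may depend on the whole click record. Probing lasts at most $T$ in total and ends at the $m$-th click.

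We call a protocol *safe* if, for every record, it keeps with certainty the atom that gave the last click, and keeps both atoms if there was no click.

**Result 2.** *Every protocol in this class satisfies*

$$
P(n\ne1)\ge\tfrac12V_m(T). \tag{4}
$$

*Every safe protocol satisfies $P(n=2)\ge V_m(T)$.*

The protocol of Result 1(b) is safe. It is therefore exactly optimal among safe protocols, and within a factor of two of every protocol in the class, for all $m$ and $T$. This holds even if the competing protocol knows that two atoms were loaded.

## III. Error-tolerant selection and single-atom loading above 99%

In practice a background click or a faulty pulse can empty the trap. We arrange the rounds so that such faults almost always cause a detected failure, after which the trap is reloaded.

An *attempt* consists of loading, $m$ selection stages and a confirmation. A stage repeats the round at fixed $p$ until there is a click. The attempt is abandoned if $L$ rounds of a stage pass without one. For the confirmation, all atoms are held bright by a repumper and none is pushed out. We require a click in each of $r$ consecutive windows of maximum length $w$, each window ending at its click. The probe is switched off at the last click, and the attempt is accepted.

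We call a click *true* if it occurs while a bright atom is trapped. We make the following assumptions, each conditional on all earlier events.

- **A1. Loading.** The trap is initially occupied with probability at least $Q$. The mean number of pairs, $\langle n(n-1)/2\rangle$, is at most $\mu$. No atom enters during the attempt.
- **A2. Toss.** The atoms become bright independently with probability $p$.
- **A3. Probe.** While a bright atom is trapped and probed, clicks occur at a rate of at least $\lambda$. The event that no bright atom remains occurs at a rate of at most $\gamma$.
- **A4. Background.** With no bright atom trapped, a click occurs in a window, or in the remainder of one, with probability at most $b$.
- **A5. Removal.** After a click, each dark atom survives the round with probability at most $f$. After a true click, the trap is emptied during the rest of the round with probability at most $h$.
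- **A6. Other loss.** In a round with no click, causes not covered by A3 empty the trap with probability at most $\nu$. After the last confirmation click, the trap is emptied with probability at most $\ell$.

Define $q=\gamma/\lambda$ and

$$
d=\frac{1-e^{-\lambda w}}{1+q},\qquad
\rho=\frac{p}{(2-p)d}+f,\qquad
\sigma=\frac{(1-h)\left[1-(1-pd)^L\right]}{1+q+\dfrac{(1-p)b+\nu}{pd}}. \tag{5}
$$

Here $d$ bounds the probability of detecting a bright atom in one window, $\rho$ the survival of pairs through a stage, and $\sigma$ the probability that an occupied trap passes a stage and stays occupied.

**Result 3.** *Assume A1–A6, $b<d$ and $Lb<\sigma$. Let $\omega=\max\{(1-Q)/Q,\ (1-\sigma)/(\sigma-Lb)\}$. An attempt is accepted with probability at least*

$$
A=Q\,\sigma^m d^{\,r}. \tag{6}
$$

*An accepted attempt ends with $n\ne1$ with probability at most*

$$
\varepsilon=\frac{\mu}{Q\,d^{\,r}}\left(\frac{\rho}{\sigma}\right)^{m}
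+\omega\left(\frac bd\right)^{r}+\frac{qb}{1-b/d}+\ell. \tag{7}
$$

*If up to $N$ attempts are made, stopping at the first acceptance, then without postselection*

$$
P_1\ge1-\varepsilon-(1-A)^N. \tag{8}
$$

The first term of Eq. (7) accounts for excess atoms, and the other three for vacancies. If $\rho<\sigma$, the first two terms can be made arbitrarily small by choosing $r$ and then $m$ large. The control errors $f$, $h$ and $\nu$ occur only in these terms. They therefore cost attempts but set no floor on the heralded error. The floor comes from a loss followed by a background click, and from loss after the final click.

We now evaluate the bounds for the microring of Ref. [3]. From that work we take the optical parameters and the lifetime under probing, $1/\gamma=500\ \mu$s. Five further quantities have not been measured there, and we assume the following values.

- The residual background is $200\ \mathrm{s}^{-1}$, about 26 dB below the present level.
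- Removal fails with probability $f=0.05$.
- The selected atom is lost by a faulty pulse or reset with probability $h=0.03$.
- Other loss is $\nu=0.002$ per round. The measured dark lifetime of 162 ms contributes about 0.0012 to a round of 200 $\mu$s.
- The final loss is $\ell=0.004$, equivalent to 2 $\mu$s of probing. It must cover the switching delay and the recoil of the last photon.

Table I lists three cases. The first uses the demonstrated trigger, with $Q=0.97$ and with $\mu$ at the upper error bar of $P_2$. The second transfers lattice sites by clock without a trigger. Its values of $Q$ and $\mu$ cover every Poisson distribution with mean between 0.7 and 2, compared with the measured site occupancy of 1.5(5). The third repeats the first with a lower click rate, obtained from the measured count rates without a model of the atom-cavity response.

**Table I.** Evaluation of Eqs. (6)–(8) with $p=0.2$ and $L=20$. Entries are rounded in the conservative direction.

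| | Triggered | Clocked | Triggered, lower $\lambda$ |
|---|---|---|---|
| $Q,\ \mu$ | 0.97, 0.24 | 0.5, 2 | 0.97, 0.24 |
| $\lambda$ ($\mu\mathrm{s}^{-1}$), $w$ ($\mu$s) | 0.030, 80 | 0.030, 80 | 0.016, 150 |
| $m,\ r$ | 4, 2 | 6, 2 | 5, 3 |
| Excess-atom term | 0.082% | 0.065% | 0.057% |
| Vacancy terms other than $\ell$ | 0.122% | 0.145% | 0.401% |
| Heralded error $\varepsilon$ | 0.61% | 0.61% | 0.86% |
| Acceptance $A$ | 0.31 | 0.109 | 0.10 |
| Maximum attempts $N$ | 20 | 60 | 70 |
| Unconditional $P_1$ | 99.3% | 99.2% | 99.0% |

With the demonstrated trigger, the multi-atom probability falls from 18% to below 0.1%. The total heralded error falls by a factor of about 30, and on average fewer than 3.3 loads are needed. The mean time for which a bright atom is probed in an attempt is at most $(m+r)/\lambda=200\ \mu$s. This equals the window that Ref. [3] already uses to record its histogram.

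Further suppression of excess atoms is inexpensive. Each added stage multiplies their term by $\rho/\sigma\approx0.22$ and the guaranteed acceptance by $\sigma\approx0.82$. A further factor of ten thus raises the bound on the mean number of attempts by about 35%.

## IV. Discussion and outlook

We have shown that a presence signal of single photons suffices to reduce an unknown atom number to one. The error falls exponentially with probe time, and its dependence on time and click budget is optimal for a pair of independent emitters in the sense of Result 2. The scheme tolerates the loss and weak signal of a microring with $C\approx1$. Under A1–A6, the predicted error is well below both the 18% of Ref. [3] and the 2.6% multi-atom probability of Ref. [11].

These conclusions have limits. The percentages are predictions and depend on the assumed background and control errors. The rates in A3 must hold throughout an attempt, which may require recooling during the reset [1]. The high unconditional probability relies on reloading, since the guaranteed yield of one attempt is only 10–31%. Clocked operation requires restarting the belt, skipping its poorly loaded regions and refilling it if it decays. Result 2 does not cover cavity-mediated entangling operations or other kinds of optical measurement. Finally, the scheme does not increase the cooperativity.

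The added hardware is a hyperfine drive, a nulling beam and a push-out pulse. The push-out light can be sent through the resonator, whose intensity at the next lattice site is smaller by $e^{-2\times467/88}\approx2.5\times10^{-5}$. The atoms waiting in the belt would then remain available for later attempts. Because the selection needs no collisions, it also applies when two atoms occupy different lobes of the trap. These features make it a candidate for filling arrays of on-chip nodes from a common reservoir.

## Methods

### Click rate at the dark port

Let $S$ be the set of bright atoms and $C_S=\sum_{j\in S}C_j$ their total cooperativity. For a weak probe on cavity resonance and a common atomic detuning $\delta'$, the transmission amplitude of Ref. [3] is

$$
t_S=1-\frac{a}{1+x_S},\qquad x_S=\frac{\eta C_S}{1+2i\delta'/\Gamma},\qquad a=\frac{2\kappa_e\eta}{\kappa}.
$$

Here $\kappa$ is the resonator loss rate, $\kappa_e$ the bus coupling rate and $\Gamma$ the atomic decay rate. The factor $\eta=(1+4\beta^2/\kappa^2)^{-1}$ accounts for backscattering at rate $\beta$.

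Let $R$ be the count rate at unit transmission. Subtracting the empty-ring amplitude $t_\emptyset=1-a$ leaves the click rate

$$
R\,|t_S-t_\emptyset|^2=\frac{R\,a^2(\eta C_S)^2}{(1+\eta C_S)^2+(2\delta'/\Gamma)^2}. \tag{9}
$$

This increases with $C_S$, so a single atom gives the lowest rate.

Reference [3] reports $(\kappa,\kappa_e,\beta)=2\pi\times(1.71,0.83,0.51)$ GHz, $\Gamma=2\pi\times5.22$ MHz, $C=1.04$ and $\delta'\approx-2\pi\times6$ MHz. These give $\eta=0.738$, $a=0.716$ and $|t_S-t_\emptyset|^2=0.0359$ for one atom. As a check, they give $|t_S|^2=0.18$, close to the observed 0.19.

The background of 15 counts in 200 $\mu$s at transmission 0.085 gives $R=0.882\ \mu\mathrm{s}^{-1}$. Equation (9) then yields $0.0317\ \mu\mathrm{s}^{-1}$. We use $\lambda=0.030\ \mu\mathrm{s}^{-1}$, allowing 3% loss at the combiner. The local oscillator never reaches the atoms, so $\gamma$ is unchanged.

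A weaker estimate of the mean rate needs no response model. For an output field $\hat c$ and a displacement $\alpha$, the triangle inequality gives

$$
\langle(\hat c-\alpha)^\dagger(\hat c-\alpha)\rangle^{1/2}\ge\langle\hat c^\dagger\hat c\rangle^{1/2}-|\alpha|.
$$

The same inequality holds after averaging over time. The histogram peaks of Ref. [3] correspond to $I_0=0.075\ \mu\mathrm{s}^{-1}$ without an atom and $I_1=0.92\times2.35\,I_0=0.162\ \mu\mathrm{s}^{-1}$ with one. Since $|\alpha|^2\le I_0$, the nulled rate is at least $(\sqrt{I_1}-\sqrt{I_0})^2\approx0.0166\ \mu\mathrm{s}^{-1}$. The last column of Table I uses $0.016\ \mu\mathrm{s}^{-1}$. Treating either mean rate as a bound for each trapped atom is part of assumption A3.

### Convergence of the ideal selection

The probe conserves the hyperfine state of each atom, the ideal $\pi$ pulse permutes these states, and the reset erases coherences. The bright set $S$ can therefore be treated as a classical random set.

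For Result 1(a), a click occurs with probability at least $1-e^{-\lambda w}$ if $S\neq\emptyset$, and it removes $n-|S|$ atoms. At $p=1/2$,

$$
\big\langle(n-|S|)\,\mathbb 1_{S\ne\emptyset}\big\rangle=\frac n2-n2^{-n}\ge\frac{n-1}{2},
$$

because $n2^{-n}\le1/2$ for $n\geq 1$. Each round thus multiplies $\langle n-1\rangle$ by at most $1-(1-e^{-\lambda w})/2$. Since $n\ge1$ always, $P(n\ne1)\le\langle n-1\rangle$. This proves Eq. (2).

For Result 1(b), differentiating Eq. (1) gives

$$
V_k'=-\frac{\lambda V_k^2}{2V_{k-1}}=-\lambda pV_k,\qquad V_0(s)=V_k(0)=1. \tag{10}
$$

The prescribed $p$ is at most $1/2$, since $V_k\le V_{k-1}$.

For short windows, clicks occur at rate $n\lambda p$. At a click the emitter stays, and each of the other $n-1$ atoms stays with probability $p$. Consider the quantity $(n-1)V_k(T-t)$, where $t$ is the elapsed probe time. For $k\ge1$ its mean rate of change is

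$$
(n-1)\left[\lambda pV_k+n\lambda p\,(pV_{k-1}-V_k)\right]=(n-1)\lambda pV_k\left(1-\frac n2\right).
$$

This vanishes for $n=1,2$ and is negative for $n>2$. For $k=0$ the quantity is constant. It starts at $(n_0-1)V_m(T)$ and ends at $n-1$, which proves Eq. (3) and the equality for $n_0=2$.

### Lower bound for general protocols

We follow the overlap of purified conditional states, a tool also used in hypothesis testing with monitored systems [14]. Here the two states belong to the two atoms. Randomized protocols are mixtures of deterministic ones, so it suffices to treat the latter.

Purify $\varrho$, and represent each channel by an isometry acting on the atom and its own environment. Include removal as an internal level. Label each click by the atom that produced it, although the controller sees only the unlabeled record.

For each labeled record the pair is in an unnormalized product state $\psi_1\otimes\psi_2$. Its weight, a density in the click times, is $\|\psi_1\|^2\|\psi_2\|^2$. The two vectors belong to copies of the same space, which we identify. With $\Pi=|B\rangle\langle B|$, define

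$$
X=\langle\psi_1|\psi_2\rangle,\qquad Y=\langle\psi_1|\Pi|\psi_2\rangle .
$$

Initially $X=1$. The three kinds of evolution act on it as follows.

- A control applies the same isometry to both vectors and leaves $X$ unchanged.
- Probing for $dt$ without a click multiplies both vectors by $e^{-\lambda\Pi\,dt/2}$. Hence $dX=-\lambda Y\,dt$.
- A click multiplies one vector by $\sqrt{\lambda\,dt}\,\Pi$. Each of the two resulting branches has squared overlap $\lambda|Y|^2dt$.

Let $k$ be the number of clicks still allowed in a branch, and set

$$
\Phi(t)=\sum|X|^2\,V_k(T-t).
$$

The sum runs over labeled records up to probe time $t$ and includes integration over click times. By Eq. (10), a branch that is being probed contributes to $d\Phi/dt$ the amount

$$
\frac{\lambda V_k^2}{2V_{k-1}}|X|^2-2\lambda V_k\,\mathrm{Re}(X^*Y)+2\lambda V_{k-1}|Y|^2
=2\lambda V_{k-1}\left|Y-\frac{V_k}{2V_{k-1}}X\right|^2\ge0 .
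$$

A branch in which probing has ended cannot decrease $\Phi$ either, since $V_k(T-t)$ does not decrease with $t$. At the end of the protocol, therefore,

$$
\sum|X|^2=\Phi(T)\ge\Phi(0)=V_m(T). \tag{11}
$$

The argument also covers $m=\infty$, with $V_k=V_{k-1}=V_\infty$.

Let $u_j$ and $v_j$ be the norms of the trapped and removed components of the final vector $\psi_j$. The Cauchy–Schwarz inequality gives

$$
|X|^2\le(u_1u_2+v_1v_2)^2\le2\left(u_1^2u_2^2+v_1^2v_2^2\right).
$$

The last bracket is the weight for ending with two atoms or none. Summing over records and using Eq. (11) proves Eq. (4).

For a safe protocol, $v_1v_2=0$ in every branch. Then $|X|^2\le u_1^2u_2^2$, and summing gives $P(n=2)\ge V_m(T)$.

### Error bound with background, loss and faulty control

**One window.** Suppose that a window starts with a bright atom. Let $\tau$ be the earliest of three times: the first click, the loss of all bright atoms, and $w$. By A3, the probabilities of the first two outcomes obey

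$$
P_{\rm true}\ge\lambda\langle\tau\rangle,\qquad P_{\rm lost}\le\gamma\langle\tau\rangle .
$$

The third outcome has probability at most $e^{-\lambda w}$. Hence

$$
P_{\rm lost}\le qP_{\rm true},\qquad P_{\rm true}\ge d. \tag{12}
$$

Only Eq. (12) is used below, so $d$ may be replaced by any smaller positive number throughout.

**Survival of pairs.** Let $\phi=n(n-1)/2$ at the start of a round, and let $\phi'$ be its value at the end. For $n\ge2$, some atom is bright with probability at least $p(2-p)$. The click probability $c$ therefore satisfies $c\ge p(2-p)d$.

A given pair is entirely bright with probability $p^2$. Otherwise it contains a dark atom, which survives a click with probability at most $f$. Thus

$$
\langle\phi'\,\mathbb 1_{\rm click}\rangle\le\phi\,(p^2+fc)\le\rho\,c\,\phi .
$$

For $n\le1$ the same bound holds trivially.

We claim that, with any number of rounds remaining, the mean of $\phi$ at the end of the stage, counted only when the stage is passed, is at most $\rho\phi$. This is true with no rounds remaining. Since $\phi$ never increases, adding a round gives at most $\rho c\phi+(1-c)\rho\phi=\rho\phi$. The claim follows by induction. Applying it to $m$ stages gives

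$$
P(\text{accepted and }n\ge2)\le\mu\rho^m. \tag{13}
$$

**Survival of occupancy.** Consider a round that starts with an occupied trap. Call it *good* if it has a true click and ends occupied. Call it *neutral* if it has no click and ends occupied, and *bad* otherwise.

Let $y\ge pd$ be the probability of a true click. A good round has probability at least $(1-h)y$. A bad round requires one of four events:

- The trap is emptied after a true click, with probability at most $hy$.
- A nonempty bright set is lost before any click, with probability at most $qy$.
- No atom is bright and a click occurs, with probability at most $(1-p)b$.
- There is no click and another cause empties the trap, with probability at most $\nu$.

A round that is not neutral is therefore good with conditional probability at least

$$
\frac{1-h}{1+q+[(1-p)b+\nu]/(pd)} .
$$

Each round is non-neutral with probability at least $pd$, so such a round occurs among the first $L$ with probability at least $1-(1-pd)^L$. An occupied trap thus passes a stage and remains occupied with probability at least $\sigma$.

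This estimate leaves room for two-body loss. For $n\ge2$ we have $y\ge p(2-p)d$, and the third event has probability at most $(1-p)^2b$. The same $\sigma$ then holds if $\nu$ is replaced, for multiply occupied traps, by $(2-p)\nu+(1-p)b$. This exceeds 0.016 for our parameters.

**Vacancies during selection.** Let $G_i$ and $E_i$ be the probabilities of passing $i$ stages with an occupied and an empty trap, respectively. An empty trap passes a stage with probability at most $Lb$. Hence

$$
G_i\ge\sigma G_{i-1},\qquad E_i\le Lb\,E_{i-1}+G_{i-1}-G_i .
$$

Dividing the second inequality by $G_i$ gives

$$
\frac{E_i}{G_i}\le\frac{Lb\,(E_{i-1}/G_{i-1})+1}{\sigma}-1 .
$$

Initially $E_0/G_0\le(1-Q)/Q\le\omega$. The condition $\omega(\sigma-Lb)\ge1-\sigma$ ensures that this bound is preserved. Thus $E_m/G_m\le\omega$ and $G_m\ge Q\sigma^m$.

**Confirmation.** For $i>m$, let $G_i$ and $E_i$ be the probabilities that confirmation click $i-m$ occurs with an occupied and an empty trap. Equation (12) gives $G_i\ge dG_{i-1}$.

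An empty trap at this click was either empty at the start of the window or emptied during it. By Eq. (12), the latter has probability at most $qG_i$. Both cases require a background click, so

$$
E_i\le bE_{i-1}+bqG_i,\qquad \frac{E_i}{G_i}\le\frac bd\,\frac{E_{i-1}}{G_{i-1}}+qb .
$$

Write $G=G_{m+r}$ and $E=E_{m+r}$. Iterating $r$ times gives

$$
G\ge Q\sigma^md^{\,r}=A,\qquad \frac EG\le\omega\left(\frac bd\right)^r+\frac{qb}{1-b/d}. \tag{14}
$$

The acceptance probability is $G+E\ge A$, which proves Eq. (6).

An accepted attempt is wrong only if it retains a pair, is empty at the last click, or is emptied afterward. By Eq. (13), its conditional error is at most $(\mu\rho^m+E+\ell G)/G$. Equation (14) then gives Eq. (7).

These bounds hold for each attempt conditional on the earlier ones. All $N$ attempts fail with probability at most $(1-A)^N$, which proves Eq. (8).

Finally, an attempt contains at most $m+r$ clicks, and clicks arrive at a rate of at least $\lambda$ while a bright atom is probed. The mean duration of such probing is therefore at most $(m+r)/\lambda$.

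### Determination of the single-atom probability

For the first two columns of Table I, $\lambda w=2.4$, $q=1/15$ and $b=0.016$. Equation (5) gives $d=0.852$, which we lower to 0.85. Then

$$
\rho=\frac{0.2}{1.8\times0.85}+0.05<0.181,\qquad
\sigma=\frac{0.97\,(1-0.83^{20})}{1+1/15+0.0148/0.17}>0.82 .
$$

Hence $\rho/\sigma<0.221$ and $Lb=0.32$. We may take $\omega=0.36$ for triggered loading and $\omega=1$ for clocked loading. The terms of Eq. (7) are bounded as follows:

$$
\text{triggered:}\quad\varepsilon\le(0.82+0.13+1.09+4)\times10^{-3}<6.1\times10^{-3},
$$

$$
\text{clocked:}\quad\varepsilon\le(0.646+0.355+1.088+4)\times10^{-3}<6.1\times10^{-3}.
$$

The probabilities of running out of attempts are below $0.69^{20}<6\times10^{-4}$ and $0.891^{60}<10^{-3}$, respectively.

For the last column, $\lambda w=2.4$, $q=1/8$ and $b=0.03$. We lower $d=0.808$ to 0.80, which gives $\rho<0.189$, $\sigma>0.73$ and $\omega<2.08$. Therefore

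$$
\varepsilon\le(0.57+0.11+3.90+4)\times10^{-3}<8.6\times10^{-3}.
$$

The probability of running out of attempts is below $0.9^{70}<7\times10^{-4}$. Substituting these values into Eq. (8) gives the last row of Table I.
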